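# Edgeworth expansions for network moments at all sparsity levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Xia derived an Edgeworth expansion for studentized motif frequencies under the graphon model. Their error bound beats $n^{-1/2}$ only for rather dense networks: for a tree motif, the average degree must exceed $\sqrt n$. We determine the exact order of their error in sparse networks and trace it to the bias of the variance estimator. Once this bias is removed, the same expansion has error $o(n^{-1/2})$ for trees as soon as the average degree diverges, and we give the corresponding threshold for every connected motif. This needs neither a non-lattice condition nor artificial noise when the edge density tends to zero. Our main theorem is a two-term expansion, free of logarithmic factors, with no lower bound on the density. Its remainder can be as small as $n^{-3/2}$, and it gives a Berry–Esseen bound down to the threshold at which the motif appears. Lower bounds show that both parts of the remainder are needed. We also obtain empirical expansions, tests and confidence intervals.

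## 1. Introduction

### 1.1 Overview

A network moment records how often a small pattern $R$, with $r$ nodes and $s$ edges, occurs in a network with $n$ nodes. Inference on its expectation rests on the distribution of the studentized moment. For a graphon model with sparsity parameter $\rho$, Zhang and Xia [23] approximated the distribution of a studentized moment $\hat T$ by a one-term Edgeworth expansion $G_n$. Their error bound is of order

$$
\mathcal M=n^{-1}\log^{3/2}n+\log^{1/2}n\cdot\begin{cases}(n\rho)^{-1},&R\text{ acyclic},\\ (n\rho^{r/2})^{-1},&R\text{ cyclic}.\end{cases}
$$

This is $o(n^{-1/2})$ only if $\rho\gg n^{-1/2}$, respectively $\rho\gg n^{-1/r}$. Many networks are far sparser, which raises the question:

> *Does higher-order accuracy survive in sparse networks?*

It does, provided that the studentization is changed. The answer is expressed through the expected number of copies of the rarest part of $R$.

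**Definition 1.1.** Let $H$ range over the subgraphs of $R$ with at least one edge, and let $v(H)$ and $e(H)$ count its nodes and edges. Put

$$
\Psi=\min_H n^{v(H)}\rho^{e(H)},\qquad m=\min(n,\Psi),\qquad D=\frac{\Psi}{m},\qquad \varepsilon=\frac{\sqrt m}{\Psi}.
$$

The quantity $\Psi$ is classical in random graph theory [11], and $m$ acts as an effective sample size. For a tree with $n\rho\ge1$ we have $m=n$ and $D=n\rho$.

**Theorem 1.1 (Informal statement of main results).** *Suppose the moment is non-degenerate and $\rho$ is bounded away from one. Let $\check T$ be the moment studentized by the bias-corrected estimator (3.1). If $\rho\le c/\log n$, or if a weak Cramér condition holds, then*

$$
\|F_{\check T}-G_n\|_\infty\le C\begin{cases}n^{-1},&\Psi\ge n^{3/2},\\ \sqrt n/\Psi,&n\le\Psi\le n^{3/2},\\ \Psi^{-1/2},&\Psi\le n.\end{cases}
$$

*Adding a second Edgeworth term reduces the error to $O(\varepsilon)$ in all three cases. If neither condition holds, the bounds increase by at most $Cn^{-1/2}e^{-c/\rho}$. For the original statistic, $\|F_{\hat T}-G_n\|_\infty\asymp n/\Psi$ whenever $\Psi\ge n$ and $\rho\le c/\log n$.*

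### 1.2 Our contributions

First, we improve both the rate and the range of the main theorem of [23]. If $n\rho^{r/2}\ge1$, every subgraph $H$ with $v\geq2$ nodes satisfies $n^{v-1}\rho^{e(H)}\ge(n\rho^{v/2})^{v-1}\ge n\rho^{r/2}$. Together with the formula for trees, this gives

$$
n/\Psi\le \mathcal M/\sqrt{\log n},\qquad \varepsilon\le \mathcal M/\sqrt{n\log n}
$$

throughout the range studied in [23]. Thus $G_n$ is higher-order accurate for $\check T$ in the whole of their sparse regime, where their bound lies between $n^{-1/2}$ and $o(1)$.

Second, we find the true error for their statistic $\hat T$. It shows that no sharper analysis of $\hat T$ could have produced our rates.

Third, we quantify the lattice effect at every density. The condition $\rho\to0$ already makes it $o(n^{-1/2})$, and an example shows that its form $n^{-1/2}e^{-c/\rho}$ is correct.

### 1.3 Paper organization

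Section 2 describes the model and earlier work. Section 3 states the expansions and lower bounds, and Section 4 applies them to inference. Section 5 lists limitations. All proofs are in the Supplement that follows it.

### 1.4 Notation

Positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $R$, on the constant $c_0$ in Assumption A, and on explicitly fixed parameters such as a moment order or a confidence level. We write $F_T$ for the distribution function of $T$, and $\Phi,\varphi$ for the standard normal distribution function and density. The $L^p$ norm is $\|\cdot\|_p$.

## 2. Problem set up and literature review

### 2.1 Graphon model

Let $X=(X_1,\dots,X_n)$ be i.i.d. uniform on $[0,1]$, and let $f:[0,1]^2\to[0,1]$ be symmetric and measurable. Given $X$, the edge indicators $A_{ij}$, $i<j$, are independent Bernoulli variables with means $W_{ij}=\rho f(X_i,X_j)$. Both $\rho$ and $f$ may depend on $n$.

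### 2.2 Network moment statistics

Fix a connected motif $R$ with $r\ge2$, and let $n\ge 2r$. For an $r$-set $I$ of nodes, let $h_I$ indicate that the graph on $I$ contains a copy of $R$. Put

$$
N=\sum_Ih_I,\qquad \hat U=\binom nr^{-1}N,\qquad \mu=\mathbb E\hat U,\qquad \sigma^2=\operatorname{Var}\hat U .
$$

With $h=h_{\{1,\dots,r\}}$, the first two Hoeffding projections are

$$
g_1(X_1)=\mathbb E[h\mid X_1]-\mu,\qquad g_2(X_1,X_2)=\mathbb E[h\mid X_1,X_2]-\mu-g_1(X_1)-g_1(X_2).
$$

Define

$$
\xi_1^2=\mathbb Eg_1^2(X_1),\qquad \beta_1=\frac{\mathbb Eg_1^3(X_1)}{\xi_1^3},\qquad \beta_2=\frac{(r-1)\,\mathbb E[g_1(X_1)g_1(X_2)g_2(X_1,X_2)]}{\xi_1^3}.
$$

The expansion of [23] is

$$
G_n(x)=\Phi(x)+\frac{\varphi(x)}{\sqrt n}\Big\{\frac{2x^2+1}{6}\beta_1+\frac{x^2+1}{2}\beta_2\Big\}.
$$

The following is assumed throughout.

**Assumption A.** $\xi_1\ge c_0\rho^s$ and $0<\rho\le1-c_0$ for a constant $c_0>0$.

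The first part is the non-degeneracy condition of [23]. The second keeps the edge noise from vanishing. It is not listed in [23], although non-vanishing noise is also used there, in the form $\sigma_w\asymp1$ of their Lemma 3.1.

### 2.3 Distribution approximations for network moments

Asymptotic normality in sparse graphon models goes back to Bickel, Chen and Levina [4]. Chatterjee, Chatterjee, Chakraborty and Bhattacharya [6] proved it, without a rate, for standardized counts of any motif when $\rho\to0$ and $\Psi\to\infty$. Rates of normal approximation for standardized counts are known for Erdős–Rényi graphs [16], dense graphons [24], and strongly balanced motifs in sparse models [14]. These are first-order results that use the true variance.

The closest work is [23]. It has been extended to multiplier bootstraps [13], two-sample problems [20] and reduced moments [19]. The two-sample bounds of [20] are again governed by $\mathcal M$. We know of no earlier improvement on $\mathcal M$ for a studentized network moment.

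### 2.4 The non-lattice condition

Zhang and Xia discovered that edge noise smooths the distribution of a network moment, and used this to dispense with Cramér's condition when $\rho=O(1/\log n)$. Later papers add artificial Gaussian noise [19, 20]. We instead measure the remaining lattice effect by one number. Put

$$
\nu(u)=\big(1-|\mathbb Ee^{iug_1(X_1)/\xi_1}|^2\big)^{1/2},\qquad \Lambda=\int_{u_0}^\infty\frac{e^{-c_1u^2/\rho}}{(1+n\nu(u)^2)^2}\,du .
$$

Here $u_0=c_0/r!$, and $c_1=c_1(R,c_0)>0$ is fixed in the proof of Proposition S.3.

**Lemma 2.1.** *Always $\Lambda\le Cn^{-1/2}e^{-c/\rho}$. Moreover, $\Lambda=O(n^{-2})$ in either of the following cases:*

1. *$\rho\le c/\log n$ for a small enough constant $c$;*
2. *$\nu(u)\ge c_2u^{-b}$ for all $u\ge u_1$, with $c_2,u_1>0$ and $b\ge0$ independent of $n$.*

Case 2 is a weak Cramér condition in the sense of [1], and $b=0$ is Cramér's condition. Unlike the latter, it can hold for discrete distributions.

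## 3. Edgeworth expansions for network moments

### 3.1 Outline and core ideas

In [23], the nonlinear part of the edge noise and the noise in the variance estimator are placed in a remainder, and the size of that remainder becomes the error bound. We keep both inside the statistic. We write the studentized moment as a polynomial in weighted subgraph counts, and bound its characteristic function up to frequency $c/\varepsilon$ in three ways.

1. At low frequencies we use joint cumulants, following the classical method of [11, 18].
2. At intermediate frequencies we condition on everything outside a small set of nodes.
3. At high frequencies we condition on everything outside a random set of node pairs. Keeping each pair with probability $\theta$ multiplies the variance of the linear noise by about $\theta$, and that of the nonlinear noise by at most $C\theta^2$. So the restricted statistic is nearly linear even when the full noise is not.

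Conditioning and then expanding a nonlinear remainder is a known device for U-statistics [5] and in local limit theorems for subgraph counts [2, 17]. Random restrictions are standard in Boolean analysis [15]. The main new ingredient is Lemma S.5, which carries out the third step uniformly in $\rho$ and up to a constant multiple of $1/\varepsilon$.

### 3.2 Studentization form

Consider the two variance estimators

$$
\hat S^2=\binom nr^{-2}\sum_{I,J}|I\cap J|\,(h_I-\hat U)(h_J-\hat U),\qquad
\check S^2=\binom nr^{-2}\sum_{I\cap J\ne\emptyset}(h_I-\hat U)(h_J-\hat U).\tag{3.1}
$$

Set $\hat T=(\hat U-\mu)/\hat S$ and $\check T=(\hat U-\mu)/\check S$, with the value $0$ if the variance estimate is not positive. By inclusion–exclusion,

$$
\check S^2=\binom nr^{-2}\sum_{k=1}^r(-1)^{k-1}\sum_{|S|=k}\Big\{\sum_{I\supseteq S}(h_I-\hat U)\Big\}^2 .
$$

The term $k=1$ equals $\hat S^2$ and is exactly the estimator of [23]. Both estimators take $O(n^r)$ operations.

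We claim no novelty for $\check S^2$ itself. Up to a factor $1+O(1/n)$, it is the unbiased variance estimator known for U-statistics [22], and related network estimators appear in [3, 9]. The upward bias of jackknife-type estimators such as $\hat S^2$ is also known [7, 12]. We measure that bias by

$$
\lambda^2=\sigma^{-2}\binom nr^{-2}\sum_{I,J}|I\cap J|\operatorname{Cov}(h_I,h_J),\qquad\lambda>0.
$$

**Lemma 3.1.** *Let $\Psi\ge1$. Then:*

(a) *$\operatorname{Var}(\hat U\mid X)\ge c\rho^{2s}/\Psi$ with probability at least $1-e^{-cn}$;*

(b) *$\sigma^2=r^2\xi_1^2/n+O(\rho^{2s}/\Psi)$ and $\sigma^2\asymp\rho^{2s}/m$;*

(c) *$1\le\lambda^2\le r$ and $\lambda^2-1\asymp1/D$.*

### 3.3 Population and empirical Edgeworth expansions

**Theorem 3.1 (Population expansion).** *For all $n$ and $\rho$ there are polynomials $\check p$ and $\hat p$, with degrees and coefficients bounded by $C$, such that*

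$$
\|F_{\check T}-G_n-n^{-1}\check p\,\varphi\|_\infty\le C(\varepsilon+\Lambda),\qquad
\|F_{\lambda\hat T}-G_n-n^{-1}\hat p\,\varphi\|_\infty\le C(\varepsilon+\Lambda).
$$

*In particular,*

$$
\|F_{\check T}-G_n\|_\infty\le C(n^{-1}+\varepsilon+\Lambda),\qquad \|F_{\check T}-\Phi\|_\infty\le Cm^{-1/2}.
$$

The polynomials depend on $n$, $\rho$ and $f$. They are constructed in Lemma S.4 from joint cumulants of order at most four. For constant $\rho$ under a weak Cramér condition, the two-term expansion has error $O(n^{-3/2})$.

**Theorem 3.2 (Exact error for the original studentization).** *If $\Psi\ge n$, then*

$$
c\,\frac n\Psi-C\Big(\frac1n+\Lambda\Big)\le\|F_{\hat T}-G_n\|_\infty\le C\Big(\frac n\Psi+\Lambda\Big).
$$

Since $n/\Psi\ge(n\rho)^{-1}$, the error has exact order $n/\Psi$ when $\rho\le c/\log n$.

The coefficients of $G_n$ can be estimated as in [23]. Let

$$
\hat g_1(i)=\binom{n-1}{r-1}^{-1}\sum_{I\ni i}h_I-\hat U,\qquad
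\hat g_2(i,j)=\binom{n-2}{r-2}^{-1}\sum_{I\ni i,j}h_I-\hat U-\hat g_1(i)-\hat g_1(j).
$$

Define $\hat\xi_1,\hat\beta_1,\hat\beta_2$ and $\hat G_n$ by substituting $\hat g_1,\hat g_2$ and replacing expectations with averages over nodes or over pairs of distinct nodes. Set $\hat\beta_1=\hat\beta_2=0$ if $\hat\xi_1=0$.

**Theorem 3.3 (Empirical expansion).** *Let $\Psi\ge n$ and $1\le x\le\log n$. With probability at least $1-Ce^{-x}$,*

$$
\|F_{\check T}-\hat G_n\|_\infty\le C(n^{-1}\sqrt x+\varepsilon+\Lambda).
$$

### 3.4 Lower bounds and a comparison table

**Theorem 3.4.** *Let $n$ be large, let $\rho\le1/2$, and let $T$ be $\hat T$ or $\check T$. In each case below there is a two-block model, satisfying Assumption A with $c_0$ depending only on $R$, for which the stated bound holds.*

(a) *If $\Psi\ge n$, then $\|F_T-G\|_\infty\ge c\sqrt n/(n^r\rho^s)$ for every continuous function $G$.*

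(b) *If $R$ is an edge and $\rho\ge1/\log n$, then*

$$
\|F_T-G_n\|_\infty\ge cn^{-1/2}e^{-C/\rho}-Cn^{-1}\sqrt{\log n}.
$$

**Remark 3.1.** The bound in (a) equals $c\varepsilon$ whenever $H=R$ attains the minimum defining $\Psi$. This covers the edge for $1/n\le\rho\le1/2$, and the $r$-clique for $n^{-2/r}\le\rho\le n^{-2/(r+1)}$. In these cases no continuous approximation can improve on the rate $\varepsilon$.

**Remark 3.2.** Take $\rho=C'/\log n$ in (b), with $C'$ large. The error is then at least $cn^{-3/4}$, which is much larger than $\mathcal M$. So the hypothesis $\rho=O(1/\log n)$ in [23, Theorem 3.1] must be read with a small enough constant, as in Lemma 2.1.

The table lists ranges of $\rho$ in which $G_n$ reaches a given accuracy. It assumes one of the two cases of Lemma 2.1 and ignores logarithms in the column for [23].

| Motif | $o(n^{-1/2})$ in [23] | $o(n^{-1/2})$ for $\check T$ | $O(n^{-1})$ for $\check T$ | $o(1)$ for $\check T$ |
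|---|---|---|---|---|
| Tree | $\rho\gg n^{-1/2}$ | $\rho\gg n^{-1}$ | $\rho\ge n^{-1/2}$ | $\rho\gg n^{-r/(r-1)}$ |
| Cycle | $\rho\gg n^{-1/r}$ | $\rho\gg n^{-(r-1)/r}$ | $\rho\ge n^{-1/2}$ | $\rho\gg n^{-1}$ |
| Clique | $\rho\gg n^{-1/r}$ | $\rho\gg n^{-2/r}$ | $\rho\ge n^{-\frac{2r-3}{r(r-1)}}$ | $\rho\gg n^{-2/(r-1)}$ |

## 4. Applications: confidence intervals and one-sample tests

For fixed $\alpha\in(0,1)$, let $z_\alpha=\Phi^{-1}(\alpha)$. We use the Cornish–Fisher quantile of [23],

$$
\hat q_\alpha=z_\alpha-\frac1{\sqrt n}\Big\{\frac{2z_\alpha^2+1}6\hat\beta_1+\frac{z_\alpha^2+1}2\hat\beta_2\Big\}.
$$

**Theorem 4.1.** *If $\Psi\ge n$, then $\mathbb P(\check T\le\hat q_\alpha)=\alpha+O(n^{-1}+\varepsilon+\Lambda)$. The interval*

$$
\big[\hat U-\hat q_{1-\alpha/2}\check S,\ \hat U-\hat q_{\alpha/2}\check S\big)
$$

*covers $\mu$ with probability $1-\alpha+O(n^{-1}+\varepsilon+\Lambda)$.*

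Rejecting $H_0:\mu=\mu_0$ when $\mu_0$ falls outside this interval gives a test whose size has the same accuracy. When $\Psi<n$, Theorem 3.1 shows that the interval $\hat U\pm z_{1-\alpha/2}\check S$ has coverage error $O(\Psi^{-1/2})$. Neither interval involves $\rho$ or $\Psi$.

## 5. Discussion

Several questions remain open. We prove that $\varepsilon$ is optimal only in the cases of Remark 3.1, and for other motifs a different expansion might have a smaller remainder. We do not treat degenerate moments, induced motif counts, or edge probabilities tending to one. The results are asymptotic, and we have not studied finite-sample performance.

## Supplement: Proofs

### S.1 Preliminaries

We have $\Psi\le n^2\rho$. Hence, when $m\ge1$,

$$
1\le D\le m,\qquad \Psi\varepsilon^2=1/D,\qquad m^{-3/2}\le\varepsilon\le m^{-1/2}.
$$

If $D>1$, then $m=n$ and $D\le n\rho$. Also $0\le\mathbb E[h\mid X]\le r!\rho^s$, so $\beta_1$ and $\beta_2$ are bounded. Theorems 3.1–3.3 and 4.1 are trivial for bounded $m$. We assume $m\ge1$, and from Section S.4 on we assume that $m$ is large.

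We use two standard facts.

**(F1)** The joint cumulant of $\zeta_1,\dots,\zeta_k$ vanishes if these variables split into two independent groups. Its modulus is at most $k^{2k}\max\prod_B\mathbb E\prod_{i\in B}|\zeta_i|$, where the maximum is over partitions of $\{1,\dots,k\}$ into blocks $B$. If $\zeta$ is centered and its $k$th cumulant is $O(x)$ for each fixed $k\ge2$, then $\mathbb E\zeta^p=O(x+x^{p/2})$ for even $p$.

**(F2)** Let the $\zeta_i$ be independent. For distinct nonempty sets $S$ of bounded size, let $y_S$ be a function of $(\zeta_i)_{i\in S}$ that has mean zero in each argument and satisfies $|y_S|\le b_S$. Then $\|\sum y_S\|_p\le C(\sum b_S^2)^{1/2}$.

To see (F2), group the terms by $\max S$, apply Burkholder's inequality in the form $\|\sum d_i\|_p^2\le C\sum\|d_i\|_p^2$, and induct on $|S|$.

**Lemma S.1.** *Let the $\zeta_j$ be independent. Let $\mathcal L=\sum_j\ell_j(\zeta_j)$ be real, and put $w=\sum_j(1-|\mathbb Ee^{i\ell_j}|^2)$. Let $\Delta$ be a real sum of functions, each depending on at most $d$ of the $\zeta_j$. For even $p$,*

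$$
|\mathbb Ee^{i(\mathcal L+\Delta)}|\le C_{d,p}\,e^{-w/4}(1+\mathbb E\Delta^{2p})+\mathbb E\Delta^p .
$$

*Proof.* Put $\phi_j=\mathbb Ee^{i\ell_j}$ and $q_j=1-|\phi_j|^2$. Expanding $e^{i\mathcal L}=\prod_j\{\phi_j+(e^{i\ell_j}-\phi_j)\}$ gives orthogonal terms indexed by sets $S$, with squared norms $\prod_{j\in S}q_j\prod_{j\notin S}(1-q_j)$. Since $1\{|S|\le dp\}\le2^{dp-|S|}$, the terms with $|S|\le dp$ have total squared norm at most

$$
2^{dp}\prod_j(1-q_j/2)\le2^{dp}e^{-w/2}.
$$

For $k<p$, the power $\Delta^k$ is orthogonal to all other terms. Thus $|\mathbb E\Delta^ke^{i\mathcal L}|\le Ce^{-w/4}\|\Delta^k\|_2$. Now expand $e^{i\Delta}$ to degree $p-1$; the remainder is at most $\Delta^p$. ∎

### S.2 Local statistics

Let $G,F,K$ denote sets of node pairs, and let $V(G)$ be the set of endpoints of $G$. Write $A^G=\prod_{e\in G}A_e$, and similarly for other arrays. Put $m_0=1$, $m_1=m$ and $m_2=\Psi$.

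Call $Y=\sum_{1\le|G|\le C}a_GA^G$ *local* if the coefficients are deterministic, are invariant under relabeling of nodes, and satisfy

$$
\sum_{G:\,|V(G)\cap V(K)|\ge v}|a_G|\,\rho^{|G\setminus K|}\le\frac{C(1+|K|)^C}{m_v}\qquad\text{for all }K\text{ and }v=0,1,2.\tag{S.1}
$$

Bounded linear combinations of local statistics are local. Taking $K=\emptyset$ and using invariance gives, for any node set $S$,

$$
\sum_{V(G)\supseteq S}|a_G|\rho^{|G|}\le Cn^{-|S|}.\tag{S.2}
$$

Call $(G_1,\dots,G_k)$ *$v$-connected* if joining $i$ and $j$ whenever $G_i$ and $G_j$ share at least $v$ nodes yields a connected graph. Such a tuple can be ordered, starting from $G_1$, so that each member shares at least $v$ nodes with the union of its predecessors. Sum over the orders, and apply (S.1) from the last member to the second. For the coefficients $a^1,\dots,a^k$ of local statistics and $v=1,2$, this gives

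$$
\sum_{v\text{-connected}}\ \prod_i|a^i_{G_i}|\;\rho^{|\bigcup_iG_i|}\le(Ck)^{Ck}\,m_v^{1-k}\sum_{G_1}|a^1_{G_1}|\rho^{|G_1|}.\tag{S.3}
$$

Here $G_1$ may be restricted to the same family on both sides.

Call a tuple of $r$-sets $(I_1,\dots,I_j)$ *connected* if its intersection graph is connected. Call it *tree-like* if, in addition, its union has $j(r-1)+1$ nodes. Write $\bar h_I=h_I-\mu$.

**Lemma S.2.** *Let $j\le3$.*

(i) *If $\omega(I_1,\dots,I_j)$ is bounded, invariant under relabeling and supported on connected tuples, then $m^{j-1}\rho^{-js}\binom nr^{-j}\sum\omega\,h_{I_1}\cdots h_{I_j}$ is local.*

(ii) *Summing over connected tuples that are not tree-like,*

$$
\binom nr^{-j}\sum\Big(\mathbb E\prod_lh_{I_l}+\Big|\mathbb E\prod_l\bar h_{I_l}\Big|\Big)\le\frac{C\rho^{js}}{m^{j-2}\Psi}.
$$

*Proof.* By inclusion–exclusion, $h_I$ is a bounded linear combination of monomials $A^G$, where $V(G)=I$ and $G$ contains a copy of $R$. At most $(1+2|K|)^rn^{r-k}$ sets $I$ have exactly $k$ nodes in $V(K)$. For these sets, $|G\setminus K|\ge s-e(H)$ for some $k$-node subgraph $H$ of $R$.

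So for $Y=\rho^{-s}\hat U$, these sets contribute at most $C(1+|K|)^r\max_H(n^k\rho^{e(H)})^{-1}$ to (S.1). The quantity $n^k\rho^{e(H)}$ equals $1$ if $k=0$ and $n$ if $k=1$. It is at least $\Psi$ if $k\ge2$; for edgeless $H$ use $n^2\ge\Psi$. This proves (i) for $j=1$.

For general $j$, expand each $h_{I_l}$ and use

$$
\rho^{|\bigcup_l G_l\setminus K|}=\prod_l\rho^{|G_l\setminus(K\cup G_1\cup\dots\cup G_{l-1})|}.
$$

Order the tuple so that each member after the first meets an earlier one. If $v\ge1$, start with a member that meets $V(K)$. If $v=2$, some member must share two nodes with the union of $K$ and its predecessors, since otherwise the whole tuple would meet $V(K)$ in one node only. Repeated use of the case $j=1$ gives the factor $m^{1-j}/m_v$, which proves (i).

For (ii), in such an ordering some member shares two nodes with the union of its predecessors. For $j=2,3$ the centered moment is a joint cumulant. By (F1), both expectations are therefore bounded by sums of terms $C\rho^{|\bigcup G_l|}$, and the same summation applies. ∎

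### S.3 Proof of Lemma 3.1

Let $t(G)=\mathbb E\prod_{ij\in G}f(X_i,X_j)$. From $c_0^2\rho^{2s}\le\xi_1^2\le r!\rho^s\mu\le(r!)^2\rho^{2s}t(R)$ we get $t(R)\ge c$.

(a) The count $N$ is multilinear in the $A_e$, of degree at most $r^2$. Let $\partial_eN$ be its derivative in $A_e$. The orthogonal expansion of $N$ in the variables $A_e-W_e$ gives

$$
r^2\operatorname{Var}(N\mid X)\ge\sum_eW_e(1-W_e)\,\mathbb E[(\partial_eN)^2\mid X]\ge c_0\,\mathbb E\Big[\sum_eA_e(\partial_eN)^2\,\Big|\,X\Big].
$$

We have $\partial_eh_I\ge0$ always, and $\partial_eh_I=1$ if $I$ induces a copy of $R$ that contains $e$. So the last sum is at least the number of ordered pairs $(I,J)$ that induce copies of $R$ with a common edge.

Choose $H$ attaining $\Psi$; it can be taken to be an induced subgraph. Let $R'$ consist of two copies of $R$ glued along $H$. Every node set inducing $R'$ yields such a pair. Non-edges have conditional probability at least $c_0$, so

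$$
\operatorname{Var}(N\mid X)\ge c\,n^{2r-v(H)}\rho^{2s-e(H)}\,U'.
$$

Here $U'$ is a U-statistic in $X$ of order $k\le2r$, with kernel in $[0,1]$ and mean $t(R')$. Since $f\le1$, conditioning on the shared nodes and applying Jensen's inequality gives $t(R')\ge t(R)^2$. Hoeffding's inequality [10], $\mathbb P(U'\le\mathbb EU'-x)\le e^{-2\lfloor n/k\rfloor x^2}$, completes the proof.

(b) Pairs with $|I\cap J|=1$ form a fraction $r^2/n+O(n^{-2})$ of all pairs, and each has covariance $\xi_1^2$. Lemma S.2(ii) bounds the other intersecting pairs. This gives the expansion and the upper bound. The lower bound follows from (a) and the projection inequality $\sigma^2\ge r^2\xi_1^2/n$.

(c) Write $A_e=1\{\zeta_e\le W_e\}$ with independent uniform variables $\zeta_e$. By symmetry, $\operatorname{Cov}(h_I,h_J)$ is the variance of the conditional mean of $h_I$ given the variables indexed inside $I\cap J$. It is therefore nonnegative, and likewise so is $\operatorname{Cov}(\mathbb E[h_I|X],\mathbb E[h_J|X])$. Hence $1\le\lambda^2\le r$ and

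$$
(\lambda^2-1)\sigma^2\asymp\binom nr^{-2}\sum_{|I\cap J|\ge2}\operatorname{Cov}(h_I,h_J)\ge\mathbb E\operatorname{Var}(\hat U\mid X).
$$

The last step uses that conditional covariances vanish when $|I\cap J|\le1$. By (a) and Lemma S.2(ii), the middle expression is of order $\rho^{2s}/\Psi$. Now apply (b). ∎

### S.4 An expansion for polynomials in local statistics

Let $Y_1,\dots,Y_d$ be local, with $d$ fixed and $Y_1=\hat U/(\sigma\sqrt m)$. This $Y_1$ is local by Lemmas S.2 and 3.1. Put $Z_j=\sqrt m(Y_j-\mathbb EY_j)$ and $Z=(Z_1,\dots,Z_d)$, so that $Z_1=(\hat U-\mu)/\sigma$. We write $|z|$ for the maximum norm and $e_1$ for the first coordinate vector.

By (F1) and (S.3) with $v=1$, every joint cumulant $\kappa_{\boldsymbol j}$ of $Z$ of order $k\geq2$ satisfies

$$
|\kappa_{\boldsymbol j}|\le(Ck)^{Ck}m^{1-k/2}.\tag{S.4}
$$

In particular, all fixed moments of $Z$ are bounded. Let $Q$ be a real polynomial of bounded degree with bounded coefficients, and put

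$$
P(z)=z_1-\frac{z_1z_2}{2\sqrt m}+\frac{Q(z)}m,\qquad\kappa=\mathbb EZ_1^3,\qquad\gamma=\frac{\mathbb EZ_1Z_2}{\sqrt m}.
$$

Both $\kappa$ and $\gamma$ are $O(m^{-1/2})$.

**Proposition S.3.** *There is a polynomial $p_*$ of bounded degree with bounded coefficients such that $\|F_{P(Z)}-G_*\|_\infty\le C(\varepsilon+\Lambda)$, where*

$$
G_*(x)=\Phi(x)+\varphi(x)\Big\{\frac\gamma2x^2-\frac\kappa6(x^2-1)+\frac{p_*(x)}m\Big\}.
$$

The proof uses three lemmas on $\psi(t)=\mathbb Ee^{itP(Z)}$. Throughout, put $\tau=|t|/\sqrt D$, so that $\tau^2=t^2\varepsilon^2\Psi$.

**Lemma S.4 (Low frequencies).** *There is a constant $a\in(0,1/8]$ with the following properties.*

(i) *$\mathbb EZ_j^L\le(CL)^{L/2}$ for all even $L\le m^{3a}$, with $C$ independent of $L$.*

(ii) *For $|t|\le m^a$,*

$$
\psi(t)=\chi(t)+O\big(m^{-3/2}|t|e^{-t^2/4}+m^{-2}t^4+m^{-3}\big),
$$

*where*

$$
\chi(t)=e^{-t^2/2}\Big\{1-\frac\gamma2\,it+\frac{\kappa-3\gamma}6(it)^3+\frac{\Pi(it)}m\Big\}.
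$$

*Here $\Pi$ is a real polynomial of bounded degree with bounded coefficients, and $\Pi(0)=0$.*

*Proof.* For $z\in\mathbb C^d$, let $\mathcal K_k(z)=\sum\kappa_{\boldsymbol j}z^{\boldsymbol j}/\boldsymbol j!$, summed over multi-indices of order $k$. Put $\Gamma=\exp(\mathcal K_2+\dots+\mathcal K_L)$. The derivatives of $\Gamma$ at $0$ of order at most $L$ are the moments of $Z$.

Suppose $|z|\le2\sqrt L$ and $a$ is small enough. For $3\le k\le L$, (S.4) gives

$$
|\mathcal K_k(z)|\le m(CL^C/\sqrt m)^k\le m^{1-0.45k}.
$$

Thus $|\Gamma|\le e^{CL}$ on this polydisc, and Cauchy's estimate proves (i).

Now let $L=2\ell$ be the largest even integer not exceeding $m^{3a}$. For fixed $\boldsymbol j$, the functions $\mathbb E[Z^{\boldsymbol j}e^{itZ_1}]$ and $(\partial^{\boldsymbol j}\Gamma)(ite_1)$ have the same Taylor polynomial of degree $\ell-1$ in $t$. Both remainders are at most $(C|t|/\sqrt L)^\ell$. For the first this follows from (i) and Cauchy–Schwarz, and for the second from Cauchy's estimate on the circle of radius $\sqrt L$. So the two functions differ by $O(m^{-4})$ when $|t|\le m^a$.

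Put $\Theta(z)=P(z)-z_1$, whose coefficients are $O(m^{-1/2})$. Expanding $e^{it\Theta(Z)}$ gives

$$
\psi(t)=\sum_{k=0}^3\frac{(it)^k}{k!}\big(\Theta(\partial)^k\Gamma\big)(ite_1)+O(m^{-2}t^4+m^{-3}).\tag{S.5}
$$

On the polydisc, the bounds above also give $\sum_{k\ge5}|\mathcal K_k(z)|\le Cm^{-3/2}|z|^5$. Hence

$$
\Gamma=e^{\mathcal K_2}\big\{1+\mathcal K_3+\mathcal K_4+\tfrac12\mathcal K_3^2+O\big(m^{-3/2}|z|^5(1+|z|)^C\big)\big\}.
$$

For $|z-ite_1|\le1$ we have $|e^{\mathcal K_2(z)}|\le Ce^{-t^2/3}$. By Cauchy's estimate, dropping the last $O(\cdot)$ term changes (S.5) by $O(m^{-3/2}|t|e^{-t^2/4})$.

What remains is $e^{-t^2/2}$ times a real polynomial in $it$ with constant term $1$. Two contributions have order $m^{-1/2}$. One is $e^{-t^2/2}\kappa(it)^3/6$, and the other is

$$
-\frac{it}{2\sqrt m}(\partial_1\partial_2e^{\mathcal K_2})(ite_1)=-\frac\gamma2\{it+(it)^3\}e^{-t^2/2}.
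$$

All other contributions have coefficients $O(1/m)$, and they define $\Pi$. ∎

**Lemma S.5 (Smoothing by edges).** *There are constants $\delta\in(0,a/8]$ and $c_*\in(0,1]$ such that the following hold for $|t|\le c_*/\varepsilon$.*

(i) *If $\tau\ge m^\delta$, then $|\psi(t)|\le Cm^\delta/\Psi$.*

(ii) *If $\tau\le m^\delta$ and $|t|\ge u_0\sqrt n$, then $|\psi(t)|\le Ce^{-c\tau^2}+Cn^{-2}$, with $c=c(R,c_0)$.*

*Proof.* **Step 1: restriction.** Let $\theta\le1/2$ satisfy $\theta\Psi\ge m^{\delta/2}$. Let $B$ contain each node pair with probability $\theta$, independently of everything else. Let $\mathcal F$ be generated by $X$, $B$ and $(A_e)_{e\notin B}$.

Put $\eta_e=A_e-W_e$. Let $\tilde A_e$ equal $W_e$ for $e\in B$ and $A_e$ otherwise. Then

$$
A^G=\sum_{F\subseteq G\cap B}\eta^F\tilde A^{G\setminus F}.
$$

Split $Z=Z^{(0)}+Z^{(1)}+Z^{(2)}$ according to whether $|F|=0$, $|F|=1$ or $|F|\ge2$. Thus $Z^{(0)}=\mathbb E[Z\mid\mathcal F]$ has bounded moments, and

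$$
Z^{(1)}_j=\sum_{e\in B}z_{j,e}\eta_e,\qquad z_{j,e}=\sqrt m\sum_{G\ni e}a^j_G\tilde A^{G\setminus e}.
$$

For $l\in\{2,4\}$, put $\Sigma_{j,l}=\sum_{e\in B}W_e(1-W_e)z_{j,e}^l$.

**Step 2: conditional cumulants.** Write $\kappa_k(\cdot\mid X)$ for the $k$th cumulant given $X$. We claim that for each fixed $k\ge1$,

$$
\big|\kappa_k(Z_j^{(l)}/\varepsilon\mid X)\big|\le C\theta^l\Psi\quad(l=1,2),\qquad
\big|\kappa_k(\Sigma_{j,l}/\varepsilon^l\mid X)\big|\le C\theta\Psi\quad(l=2,4).\tag{S.6}
$$

Given $X$, the pairs $(A_e,1\{e\in B\})$ are independent over $e$. Expand each cumulant multilinearly. Only 2-connected tuples contribute. They consist of $k$ graphs in the first case. In the second they consist of $lk$ graphs, since the $l$ graphs in a summand of $\Sigma_{j,l}$ share an edge.

Each of $|\eta_e|$, $\tilde A_e$ and $W_e$ is at most $\max(A_e,W_e)$. This variable is at most one and has mean at most $2\rho$ given $X$ and $B$. Moreover, each summand of $Z_j^{(l)}$ vanishes unless $l$ specified pairs lie in $B$, and each summand of $\Sigma_{j,l}$ vanishes unless one specified pair does.

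By (F1), a joint cumulant of summands, with their coefficients removed, is at most $C\theta^l\rho^{|\bigcup G_i|}$ in the first case and $C\theta\rho^{|\bigcup G_i|}$ in the second. Now (S.3) with $v=2$ proves (S.6), because $m^{k/2}\Psi^{1-k}=\Psi\varepsilon^k$.

**Step 3: the linear part.** Write $Z_j-\mathbb E[Z_j\mid X]=\sum_{F\ne\emptyset}c_{j,F}\,\eta^F$, where $c_{j,F}=\sqrt m\sum_{G\supseteq F}a_G^jW^{G\setminus F}$. Then $Z_j^{(1)}$ collects the terms with $|F\cap B|=1$, and $Z_j^{(2)}$ those with $|F\cap B|\ge2$. Each $F$ has $|F\cap B|=1$ with probability at least $c\theta$. By Lemma 3.1, with probability at least $1-e^{-cn}$,

$$
\mathbb E[\Sigma_{1,2}\mid X]=\mathbb E[(Z_1^{(1)})^2\mid X]\ge c\theta\operatorname{Var}(Z_1\mid X)\ge c\theta/D=c\theta\Psi\varepsilon^2 .
$$

By (S.6) and (F1), $\Sigma_{j,l}/\varepsilon^l$ differs from its conditional mean by $O(\sqrt{\theta\Psi})$ in every $L^p$. Since $\theta\Psi\ge m^{\delta/2}$, Markov's inequality shows that, outside an event of probability $O(m^{-2})$,

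$$
\Sigma_{1,2}\ge c\theta\Psi\varepsilon^2,\qquad\Sigma_{j,l}\le C\theta\Psi\varepsilon^l\ \text{ for all }j,l,\qquad|\nabla P(Z^{(0)})-e_1|\le m^{-1/4}.
$$

Put $y_e=\sum_j\partial_jP(Z^{(0)})z_{j,e}$, which is $\mathcal F$-measurable, and $\mathcal L=t\sum_{e\in B}y_e\eta_e$. Given $\mathcal F$, and outside the exceptional event, the quantity $w$ of Lemma S.1 satisfies

$$
w=\sum_{e\in B}2W_e(1-W_e)(1-\cos ty_e)\ge\sum_{e\in B}W_e(1-W_e)\Big(t^2y_e^2-\frac{t^4y_e^4}{12}\Big)\ge\theta\tau^2(c-Ct^2\varepsilon^2).
$$

For small $c_*$, this is at least $c\theta\tau^2/2$. Put $\Delta=t\{P(Z)-P(Z^{(0)})\}-\mathcal L$. Given $\mathcal F$, it is a polynomial of bounded degree in $(\eta_e)_{e\in B}$. Applying Lemma S.1 conditionally gives

$$
|\psi(t)|\le Cm^{-2}+Ce^{-c\theta\tau^2}(1+\mathbb E\Delta^{2p})+\mathbb E\Delta^p.\tag{S.7}
$$

**Step 4: the nonlinear part.** By (S.6) and (F1), $\|Z-Z^{(0)}\|_p^2\le C\theta/D$ for every fixed $p$. The polynomials $\nabla P-e_1$ and $\nabla^2P$ have coefficients $O(m^{-1/2})$. Taylor's formula, Hölder's inequality and $|t|/D\le\tau$ therefore give

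$$
\|\Delta\|_p\le\|tZ_1^{(2)}\|_p+Cm^{-1/2}\|tZ^{(2)}\|_{2p}+Cm^{-1/2}\theta\tau.\tag{S.8}
$$

For (i), take $\theta=m^{\delta/2}/\tau^2$. This is admissible because $m^{2\delta}\le\tau^2\le\Psi$. For even $p\ge4$, (S.6), (F1) and $|t|\varepsilon\le1$ give

$$
\mathbb E|tZ_j^{(2)}|^p\le C(|t|\varepsilon)^p\{(\theta^2\Psi)^{p/2}+\theta^2\Psi\}\le C\Big\{(\theta\tau)^p+\frac{\theta^2\tau^4}\Psi\Big\}\le C\Big\{m^{-p\delta/2}+\frac{m^\delta}\Psi\Big\}.
$$

Recall that $m\le\Psi\le m^2$. By (S.8), $\mathbb E\Delta^p\le Cm^\delta/\Psi$ for every large fixed even $p$. As $\theta\tau^2=m^{\delta/2}$, (S.7) proves (i).

For (ii), we have $D=t^2/\tau^2\ge u_0^2n^{1-2\delta}>1$. Hence $m=n$, $\rho\ge cn^{-2\delta}$ and $|t|\le n^{1/2+\delta}$. Take $\theta=1/2$. By (S.2), $|c_{j,F}|\le C\rho^{-|F|}n^{1/2-|V(F)|}$. Every $F$ occurring in $Z^{(2)}$ has at least three nodes. So (F2), applied given $X$ and $B$, yields

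$$
\|Z^{(2)}\|_p\le C\rho^{-C'}n^{-1},
$$

where $C'$ bounds $|F|$ and does not depend on $p$. For small $\delta$, (S.8) gives $\|\Delta\|_p\le Cn^{-1/4}$ for every fixed $p$. Then (S.7) with $p=8$ proves (ii). ∎

**Lemma S.6 (Smoothing by nodes).** *Let $m=n$ and $u=r\xi_1t/(n\sigma)$. For even $p$,*

$$
|\psi(t)|\le C(1+\tau)^{2p}\big(1+n\nu(u)^2\big)^{-p/4}.
$$

*Proof.* We may assume that $y=n\nu(u)^2\ge1$. Let $B$ now be a fixed set of $\lceil n/\sqrt y\rceil$ nodes, and put $\theta=|B|/n\asymp y^{-1/2}$. Write $A_e=1\{\zeta_e\le W_e\}$ as before. Let $\mathcal F$ be generated by the $X_i$ and $\zeta_{ij}$ with $i,j\notin B$.

Let $Z'_j$ be the sum of those Hoeffding components of $\mathbb E[Z_j\mid X]$ whose index set meets $B$, and put

$$
Z''_j=\sqrt n\sum_{V(G)\cap B\ne\emptyset}a_G^j(A^G-W^G).
$$

Then $Z^\circ=Z-Z'-Z''$ is $\mathcal F$-measurable.

By (S.2), a Hoeffding component of order $k$ is bounded by $Cn^{1/2-k}$, and at most $\theta n^k$ of them meet $B$. By (F2), their sum has $L^p$ norm at most $C\sqrt\theta\,n^{(1-k)/2}$. The components of order one in $tZ_1'$ add up to

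$$
\mathcal L=u\sum_{i\in B}g_1(X_i)/\xi_1.
$$

By (S.2) and (S.3), the cumulants of $Z_j''/\varepsilon$ given $X$ are $O(\theta\Psi)$. Since $\theta\Psi\ge1$, (F1) gives $\|Z''\|_p\le C\sqrt{\theta/D}$.

In particular $\|Z-Z^\circ\|_p\le C\sqrt\theta$ for every fixed $p$. Using $D\le n$, we find that $\Delta=t\{P(Z)-P(Z^\circ)\}-\mathcal L$ satisfies

$$
\|\Delta\|_p\le C|t|\sqrt\theta\,(n^{-1/2}+D^{-1/2})\le C\tau y^{-1/4}.
$$

Apply Lemma S.1 given $\mathcal F$, with $w=|B|\nu(u)^2\ge\sqrt y$. ∎

**Proof of Proposition S.3.** For $k\ge1$, the function $(it)^ke^{-t^2/2}$ is the Fourier–Stieltjes transform of $-\mathrm{He}_{k-1}\varphi$, where $\mathrm{He}_k$ is the Hermite polynomial. So $\chi$ is the transform of a function $G_*$ of the stated form, and $G_*'$ is bounded. Esseen's smoothing inequality [8, XVI.3] gives

$$
\|F_{P(Z)}-G_*\|_\infty\le C\int_0^{c_*/\varepsilon}\frac{|\psi(t)-\chi(t)|}t\,dt+C\varepsilon.
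$$

For $t\le m^{-2}$ we use $|\psi-\chi|\le Ct$, and for $m^{-2}\le t\le m^a$ we use Lemma S.4. These ranges contribute $O(m^{-3/2})=O(\varepsilon)$. So does the integral of $|\chi|/t$ over $t>m^a$. It remains to integrate $|\psi|/t$ over $t>m^a$.

Where $\tau\ge m^\delta$, Lemma S.5(i) gives a contribution $O(m^\delta\Psi^{-1}\log m)=O(\varepsilon)$.

Where $\tau<m^\delta$, we have $D=t^2/\tau^2>1$, so $m=n$. The variable $u$ of Lemma S.6 then satisfies $ct\le\sqrt n\,u\le t$. There are two cases.

- If $u\le u_0$, then $n\nu(u)^2\ge cn^{2a}$ by (S.9) below. Since $\delta\le a/8$, Lemma S.6 gives $|\psi(t)|\le Cn^{-pa/4}$. This is $O(n^{-2})$ for large $p$.
- If $u>u_0$, take the geometric mean of the bounds in Lemma S.5(ii) and Lemma S.6 with $p=16$, keeping the term $Cn^{-2}$ apart. For some $c_1=c_1(R,c_0)>0$ we get
$$
|\psi(t)|\le Cn^{-2}+\frac{Ce^{-c_1\tau^2}}{(1+n\nu(u)^2)^2}.
$$

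Here $\tau^2\ge nu^2/D\ge u^2/\rho$ and $dt/t=du/u$. Together the two cases contribute $O(n^{-2}\log n+\Lambda)=O(\varepsilon+\Lambda)$. ∎

### S.5 Proofs of Lemma 2.1 and Theorems 3.1 and 3.2

**Proof of Lemma 2.1.** Let $V=\{g_1(X_1)-g_1(X_2)\}/\xi_1$. Then $|V|\le1/u_0$, $\mathbb EV^2=2$ and $\nu(u)=\sqrt2\,\|\sin(uV/2)\|_2$. Hence $\nu$ is even, and

$$
\nu(u+u')\le\nu(u)+\nu(u'),\qquad\nu(u)\ge c|u|\ \text{ for }|u|\le u_0.\tag{S.9}
$$

Let $u^*$ minimize $\nu$ on $[ku_0,(k+1)u_0]$. On this interval, $2\nu(u)\ge\nu(u-u^*)\ge c|u-u^*|$. So the interval contributes at most $Cn^{-1/2}e^{-c_1k^2u_0^2/\rho}$ to $\Lambda$. Summing over $k\ge1$ proves the general bound, and with it case 1.

In case 2, the inequality $\nu(u)\ge\nu(ku)/k$ with $k=\lceil u_1/u_0\rceil$ gives $\nu(u)\ge cu^{-b}$ for all $u\ge u_0$. Then $\Lambda\le Cn^{-2}\int_0^\infty u^{4b}e^{-c_1u^2}du$. ∎

**Proof of Theorem 3.1.** We treat both statistics at once. For $\check T$, let $\omega(I,J)=1\{I\cap J\ne\emptyset\}$ and $\lambda_\omega=1$. For $\hat T$, let $\omega(I,J)=|I\cap J|$ and $\lambda_\omega=\lambda$. Denote the corresponding estimator and statistic by $S_\omega^2$ and $T_\omega$. Put

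$$
b=\binom nr^{-1}\sum_J\omega(I,J)=O(n^{-1}),\qquad M=\binom nr^{-2}\sum_{I,J}\omega\,h_Ih_J,\qquad Y_2=\frac{M-2b\mu\hat U}{\lambda_\omega^2\sigma^2}.
$$

By Lemmas S.2 and 3.1, $Y_2$ is local. We have the identities

$$
M-2b\mu\hat U+b\mu^2=\binom nr^{-2}\sum_{I,J}\omega\,\bar h_I\bar h_J=S_\omega^2+b(\hat U-\mu)^2,
$$

and this variable has mean $\lambda_\omega^2\sigma^2$. Therefore

$$
\frac{S_\omega^2}{\lambda_\omega^2\sigma^2}=1+y,\qquad y=\frac{Z_2}{\sqrt m}-\frac{bZ_1^2}{\lambda_\omega^2}.
$$

Outside an event of probability $O(m^{-2})$ we have $|Z|\le m^{1/20}$. Then $S_\omega^2>0$ and

$$
\lambda_\omega T_\omega=Z_1\Big(1-\frac y2+\frac{3y^2}8-\frac{5y^3}{16}\Big)+O(m^{-7/4})=P(Z)+O(m^{-7/4}),\tag{S.10}
$$

with $P$ of the form considered in Section S.4. Since $G_*'$ is bounded, Proposition S.3 gives

$$
\|F_{\lambda_\omega T_\omega}-G_*\|_\infty\le C(\varepsilon+\Lambda).
$$

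If $m<n$, then $\varepsilon=m^{-1/2}$, and both $G_*$ and $G_n$ equal $\Phi+O(\varepsilon)$. The two expansions then hold with the zero polynomial.

Let $m=n$. It remains to identify $\kappa$ and $\gamma$, which are

$$
\kappa=\frac1{\sigma^3\binom nr^3}\sum_{I,J,K}\mathbb E\,\bar h_I\bar h_J\bar h_K,\qquad
\gamma=\frac1{\lambda_\omega^2\sigma^3\binom nr^3}\sum_{I,J,K}\omega(I,J)\,\mathbb E\,\bar h_I\bar h_J\bar h_K .
$$

Disconnected triples contribute zero. By Lemma S.2(ii), connected triples that are not tree-like contribute $O(\sqrt n/\Psi)=O(\varepsilon)$. Tree-like triples are of two kinds.

- All three sets share one node. These triples form a fraction $r^3n^{-2}(1+O(1/n))$, and each has expectation $\mathbb Eg_1^3(X_1)$.
- One set meets each of the other two in one node, and those two are disjoint. For each choice of the middle set, these triples form a fraction $r^3(r-1)n^{-2}(1+O(1/n))$. Each has expectation $\mathbb E[g_1(X_1)g_1(X_2)g_2(X_1,X_2)]$.

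The weight $\omega(I,J)$ is zero when $K$ is the middle set, and it is one for every other tree-like triple. Lemma 3.1 gives $\lambda_\omega^{-2}=1+O(1/D)$ and $r\xi_1/(\sigma\sqrt n)=1+O(1/D)$. As $\varepsilon=n^{-1/2}/D$, we obtain

$$
\kappa=\frac{\beta_1+3\beta_2}{\sqrt n}+O(\varepsilon),\qquad\gamma=\frac{\beta_1+2\beta_2}{\sqrt n}+O(\varepsilon).
$$

Substitution gives $G_*=G_n+n^{-1}p_*\varphi+O(\varepsilon)$ uniformly, which proves the two expansions. The remaining assertions follow from $\varepsilon\le m^{-1/2}$ and $\Lambda\le Cn^{-1/2}$. ∎

**Proof of Theorem 3.2.** By Theorem 3.1,

$$
F_{\hat T}(x)=G_n(\lambda x)+O(n^{-1}+n^{-1/2}D^{-1}+\Lambda).
$$

The function $xG_n'(x)$ is bounded, and $G_n'\ge c$ on $[1,\sqrt r]$ for large $n$. Hence

$$
\sup_x|G_n(\lambda x)-G_n(x)|\asymp\lambda-1\asymp1/D=n/\Psi.
$$

Both bounds follow, the upper one using $1/n\le1/D$. ∎

### S.6 Proofs of Theorems 3.3 and 4.1

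Here $m=n$. Let $d_i$ and $d_{ij}$ be the averages of $\rho^{-s}h_I$ over $I\ni i$ and over $I\ni i,j$, respectively. Let $Y_3,Y_4,Y_5,Y_6$ be the averages of $d_i$, $d_i^2$, $d_i^3$ and $d_id_jd_{ij}$ over nodes or pairs of distinct nodes. These four statistics are local by Lemma S.2(i), and we include them in $Z$.

We have $\sum_i\hat g_1(i)=0$, and $d_i$ is the average of $d_{ij}$ over $j\ne i$. Therefore

$$
\hat\beta_1=\frac{Y_5-3Y_3Y_4+2Y_3^3}{(Y_4-Y_3^2)^{3/2}},\qquad
\hat\beta_2=(r-1)\,\frac{Y_6-2Y_3Y_4+Y_3^3+(2Y_5-5Y_3Y_4+3Y_3^3)/(n-1)}{(Y_4-Y_3^2)^{3/2}}.
$$

Put $d_i^*=\rho^{-s}\mathbb E[h\mid X_i]$ and $d_{12}^*=\rho^{-s}\mathbb E[h\mid X_1,X_2]$. The same formulas, without the term in $1/(n-1)$, give $\beta_1$ and $\beta_2$ when evaluated at

$$
y^*=\big(\mathbb Ed_1^*,\ \mathbb E(d_1^*)^2,\ \mathbb E(d_1^*)^3,\ \mathbb Ed_1^*d_2^*d_{12}^*\big).
$$

In the averages defining $\mathbb EY_3,\dots,\mathbb EY_6$, tree-like tuples make up a fraction $1-O(1/n)$, and each gives exactly the corresponding entry of $y^*$. By Lemma S.2(ii), $\mathbb E(Y_3,\dots,Y_6)=y^*+O(1/D)$. Also

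$$
\mathbb EY_4-(\mathbb EY_3)^2=\operatorname{Var}d_1\ge\operatorname{Var}d_1^*\ge c_0^2.
$$

The formulas have bounded derivatives on bounded parts of the convex region $\{Y_4-Y_3^2\ge c_0^2/2\}$. On the event $|Z|\le n^{1/20}$, Taylor's formula thus gives

$$
\hat\beta_k=\beta_k+b_k+n^{-1/2}\ell_k(Z)+O\big(n^{-1}(1+|Z|^2)\big),\qquad k=1,2.\tag{S.11}
$$

Here $b_k=O(1/D)$ is deterministic, and $\ell_k$ is linear with bounded coefficients.

Apply Lemma S.4(i) with $L=2\lceil x\rceil$ and Markov's inequality. This gives $\mathbb P(|Z|>C\sqrt x)\le Ce^{-x}$ for $1\le x\le\log n$. On the complementary event, (S.11) yields $\|\hat G_n-G_n\|_\infty\le C(\varepsilon+\sqrt x/n)$. With Theorem 3.1, this proves Theorem 3.3.

Next, by (S.10) and (S.11), outside an event of probability $O(n^{-2})$,

$$
\check T-\hat q_\alpha=P(Z)+n^{-1}\ell(Z)-q+O(n^{-1}).
$$

Here $\ell$ is linear with bounded coefficients, and $q$ is deterministic with

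$$
q=z_\alpha-\frac1{\sqrt n}\Big\{\frac{2z_\alpha^2+1}6\beta_1+\frac{z_\alpha^2+1}2\beta_2\Big\}+O(\varepsilon).
$$

The polynomial $P+\ell/n$ differs from $P$ only in its part $Q$, so Proposition S.3 applies with the same $\kappa$ and $\gamma$. Hence

$$
\mathbb P(\check T\le\hat q_\alpha)=G_n(q)+O(n^{-1}+\varepsilon+\Lambda),
$$

and Taylor's formula gives $G_n(q)=\alpha+O(n^{-1}+\varepsilon)$.

Finally, $\hat q_{1-\alpha/2}-\hat q_{\alpha/2}=2z_{1-\alpha/2}>0$. When $\check S^2>0$, the interval covers $\mu$ exactly if $\hat q_{\alpha/2}<\check T\le\hat q_{1-\alpha/2}$. This proves Theorem 4.1. ∎

### S.7 Proof of Theorem 3.4

In both parts, $q$ is the proportion of the first block and $n_1=\#\{i:X_i\le q\}$.

(a) Take $f(x,y)=1\{x\le q\}1\{y\le q\}$ with $q\in[1/3,2/3]$. Then $\mu=q^r\mu_*$, where $\mu_*\asymp\rho^s$ does not depend on $q$. Also $g_1(x)=q^{r-1}\mu_*(1\{x\le q\}-q)$, so Assumption A holds.

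At $q=1/2$, Lemma 3.1 shows that $N$ has standard deviation $\sigma_N\asymp n^{r-1/2}\rho^s\ge\sqrt n$. By Chebyshev's inequality, the event

$$
\mathcal E=\{|n_1-n/2|\le\sqrt n,\ |N-\mathbb E_{1/2}N|\le2\sigma_N\}
$$

has probability at least $1/2$. So some integer $k$ satisfies $\mathbb P_{1/2}(\mathcal E,\,N=k)\ge c/\sigma_N$.

Choose $q$ with $\mathbb E_qN=k$. Then $q=1/2+O(n^{-1/2})$. The likelihood ratio of the block labels and the graph, under $q$ against $1/2$, is $(2q)^{n_1}(2-2q)^{n-n_1}$. It is at least $c$ on $\mathcal E$. Hence

$$
\mathbb P_q(T=0)\ge\mathbb P_q(N=k)\ge c/\sigma_N.
$$

A continuous function is at uniform distance at least half this jump from $F_T$.

(b) Take $f(x,y)=(1\{x\le q\}+1\{y\le q\})/2$ with $nq=\lfloor n/2\rfloor+1/4$. Then $g_1(x)=\rho(1\{x\le q\}-q)/2$ and $g_2=0$. So Assumption A holds, $\beta_1=O(1/n)$, and $G_n(0)=1/2+O(n^{-3/2})$.

Given $n_1=j$, the count $N$ is a sum of independent Bernoulli variables. Its mean is $\mathbb EN+\rho(n-1)(j-nq)/2$, and its variance is

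$$
s_j^2=\tfrac12j(j-1)\rho(1-\rho)+\tfrac12j(n-j)\rho(1-\rho/2).
$$

Put $v_j=2s_j/(\rho(n-1))$, and let $v$ be the value of this expression at $j=nq$. The range $|j-nq|>n/4$ has exponentially small probability. In the remaining range, $v_j\asymp v\asymp\rho^{-1/2}$ and $v_j/v=1+O(|j-nq|/n)$. The Berry–Esseen theorem and the mean value theorem give

$$
\mathbb P(N\le\mathbb EN\mid n_1=j)=\Phi\Big(\frac{nq-j}{v_j}\Big)+O\Big(\frac1{s_j}\Big)=\Phi\Big(\frac{nq-j}{v}\Big)+O\Big(\frac vn\Big).
$$

The variance estimate is positive with probability $1-O(n^{-2})$. With an independent standard normal variable $\mathcal N$, we therefore have

$$
F_T(0)=\mathbb P(n_1\le nq+v\mathcal N)+O(v/n).
$$

Let $J(z)=\lfloor z\rfloor+1/2-z$ and $\varsigma^2=nq(1-q)$. Since $1-2q=O(1/n)$, the normal approximation to the binomial with continuity correction [21, Chapter VII] gives, uniformly in $z$,

$$
\mathbb P(n_1\le z)=\Phi\Big(\frac{z-nq+J(z)}\varsigma\Big)+O(n^{-1}).
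$$

Substitute $z=nq+v\mathcal N$ and expand $\Phi$ at zero. As $v=O(\sqrt{\log n})$,

$$
F_T(0)=\frac12+\frac{\varphi(0)}\varsigma\,\mathbb EJ(nq+v\mathcal N)+O\big(n^{-1}\sqrt{\log n}\big).
$$

The Fourier series $J(z)=\sum_{k\ge1}\sin(2\pi kz)/(\pi k)$ converges boundedly off the integers. Hence

$$
\mathbb EJ(nq+v\mathcal N)=\sum_{k\ge1}\frac{\sin(\pi k/2)}{\pi k}e^{-2\pi^2k^2v^2}\ge\frac2{3\pi}e^{-2\pi^2v^2},
$$

because the nonzero terms alternate in sign and decrease in size. Since $v^2\le C/\rho$, this proves (b). ∎
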